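# Density and relaxation rate of reaction-diffusion models with particle input, to all orders in the renormalized coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the models which interpolate between coagulation ($A+A\to A$) and annihilation ($A+A\to\emptyset$), with particles injected at rate $J$, at and below the critical dimension. We prove that the renormalized loop expansion of the density is asymptotic to all orders. The error is uniform in the bare reaction rate and in time, the steady state included. We prove the corresponding statement for the rate of the exponential approach to the steady state. With a suitable normalization point, the one-loop corrections to the stationary density and to this rate both vanish, and we compute the two-loop ones. On the square lattice the expansion is in powers of a coupling of order $1/\ln(1/J)$. For Lévy flights on the line it gives a controlled $\epsilon$-expansion. The coefficients are compared with exact solutions.

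## 1. Introduction

In low dimensions reacting particles become anticorrelated, and rate equations no longer describe their density. The usual remedy is to map the master equation onto a field theory [1, 2] and to renormalize it. For pair reactions only the coupling is renormalized [2]. In 1994, Lee [3] used this fact to expand the decay amplitude in $\epsilon=2-d$.

When particles are injected at a rate $J$, the system reaches a steady state. Its scaling laws were proposed by Rácz [4] and derived by renormalization by Droz and Sasvári [5]. The one-dimensional steady state was found exactly in [4, 6]. In 1996, Rey and Droz [7] computed the scaling function in
$$c(t)=(J/D)^{d/(d+2)}\,\mathcal F\big[(J/D)^{2/(d+2)}Dt\big]$$
to one loop, and the relaxation rate at tree level. They also solved the time-dependent problem in $d=1$.

Later work obtained the leading logarithms of the stationary mass distribution in $d=2$ [8], and treated coagulation by the non-perturbative renormalization group [9]. Lévy flights were introduced to make $\epsilon$ a small real parameter [10, 11]. None of these calculations bounds the neglected terms. The rigorous results of [12, 13, 14] give leading orders for systems without input. For the driven system we know of no two-loop calculation, and of no proof that the expansion is valid.

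We have two aims. The first is to prove that the expansions of the density and of the relaxation rate hold to all orders. The second is to carry both to two loops. On the square lattice we find
$$c(\infty)=c_*\,[1+0.818\ldots g^2+O(g^3)],\qquad \text{relaxation rate}=m\,[1+\bar r_2\,g^2+O(g^3)],$$
where $\bar r_2\simeq-1.51$, and $c_*$, $m$ and $g\sim2/\ln(D/J)$ are explicit. The proofs and calculations occupy section 2. Section 3 compares them with exact results, and section 4 contains some remarks. Two technical lemmas are proved in the appendices.

## 2. Dual description and renormalized expansion

### 2.1. The model and the associated diffusion

Particles live on $\mathbb Z^d$, with unrestricted occupation numbers $n_x$. Each jumps by $z$ at rate $\rho(z)=\rho(-z)$, the total rate being finite. The lattice is initially empty, and particles appear at rate $J$ per site. Each ordered pair on a site coagulates at rate $(2-\gamma)\lambda$ and annihilates at rate $(\gamma-1)\lambda$, with $1\le\gamma\le2$. This is the lattice form of the action used in [7]. The density is $c(t)=\langle n_0(t)\rangle$.

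Let $\psi(p)=\sum_z\rho(z)(1-\cos p\cdot z)$, and let $\int_p$ be the normalized integral over the Brillouin zone. Our only assumption concerns the return probability $K(t)=\int_pe^{-t\psi}$:
$$sK(s)\le A\,tK(t)\qquad(0<s<t). \tag{H}$$
It expresses that the walk is at or below the critical dimension.

Consider the Wright–Fisher diffusions on $[0,1]$,
$$dX_x=\sum_z\rho(z)(X_{x+z}-X_x)\,dt+\sqrt{2\lambda X_x(1-X_x)}\;d\beta_x ,$$
with independent Brownian motions $\beta_x$ and a summable initial state $X$. For $J=0$ one has the duality ([15]; [16], Proposition 1)
$$\Big\langle\prod_x(1-\gamma X_x)^{n_x(t)}\Big\rangle=\mathbb E_X\prod_x(1-\gamma X_x(t))^{n_x(0)} .$$
Applying it between successive input times and averaging over the Poisson input gives
$$U\equiv\Big\langle\prod_x(1-\gamma X_x)^{n_x(t)}\Big\rangle=\mathbb E_X\exp\Big(-\gamma J\int_0^t\sum_xX_x(s)\,ds\Big). \tag{1}$$
This recovers the relation $c_\gamma(t;J)=\gamma^{-1}c_1(t;\gamma J)$ of [7], so we set $\gamma=1$.

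Then $U$ decreases with $t$, and $1-U\le c(t)\sum_xX_x$. If $X$ equals $\xi$ at one site and vanishes elsewhere, $(1-U)/\xi$ increases to $c(t)$ as $\xi\downarrow0$. By monotonicity in both variables, this remains true at $t=\infty$.

### 2.2. Running coupling and main results

We normalize the ladder sum at the relaxation rate itself, in the spirit of Popov's theory of the planar Bose gas [17]. Define $\mu$ and $m$ by
$$\frac1\mu=\frac1\lambda+\int_p\frac1{m+\psi},\qquad m^2=4J\mu . \tag{2}$$
The solution is unique, because $m^2/\mu$ increases from $0$ to $\infty$ with $m$. Set
$$c_*=\sqrt{J/\mu},\qquad \frac1V=m^2\int_p\frac1{(m+\psi)^2},\qquad g=\frac{\mu}{mV}=\frac1{2c_*V}. \tag{3}$$
Here $V$ is the correlation volume, and $g=d\ln\mu/d\ln m$ is the running coupling.

Throughout, $N$ is a fixed order. The constants $C$ and $g_0$ depend only on $N$ and $A$. In particular, they do not depend on $\lambda$, $J$ or $t$.

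**Theorem 1.** *Assume (H), and let $f_l$ be defined by the recursion (9) below. Then $|f_l|\le C$ for $l\le N$ and, if $g\le g_0$,*
$$\Big|\frac{c(t)}{c_*}-\sum_{l=0}^Ng^lf_l(mt)\Big|\le Cg^{N+1}\qquad(0\le t\le\infty).$$

**Theorem 2.** *Assume (H), let $r_l$ be defined by (15), and put $r^{[N]}=\sum_{l\le N}g^lr_l$. Then $|r_l|\le C$ for $l\le N$ and, if $g\le g_0$ and $t\ge0$,*
$$g\,e^{-(r^{[N]}+Cg^{N+1})mt}\le\frac{c(\infty)-c(t)}{c_*}\le g^{-N-1}\,e^{-(r^{[N]}-Cg^{N+1})mt}.$$

Thus the relaxation rate, meaning any limit point of $-t^{-1}\ln[c(\infty)-c(t)]$, equals $m[r^{[N]}+O(g^{N+1})]$.

We shall use the scaled quantities
$$\tau=mt,\quad f=\frac c{c_*},\quad E=\frac\psi m,\quad \int d\nu=V\!\int_p,\quad \int\!=\frac1V\sum_x,\quad \partial_x=V\frac{\partial}{\partial X_x},$$
together with
$$M=\int X,\qquad \sigma=\frac\lambda\mu\int X(1-X).$$
In these units $1-U\sim fM/2g$ as $\xi\downarrow0$. Equation (1) reads $U=P_\tau1$, where
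$$P_\tau F=\mathbb E_X\big[e^{-\int_0^\tau M\,ds/4g}\,F(X(\tau))\big].$$
Let $-\mathcal E$ be the drift part of the scaled generator, so that $\mathcal EM=0$. Itô's formula gives
$$F(\tau)=P_\tau F(0)+\int_0^\tau P_s\big[(\mathcal HF)(\tau-s)\big]ds,\qquad 
\mathcal H=\partial_\tau+\mathcal E+\frac M{4g}-g\frac\lambda\mu\int X(1-X)\partial_x^2 . \tag{4}$$
We apply (4) only to explicit smooth functions on $\ell^1$. They are bounded, or nonnegative with $\mathcal HF\ge0$, so the usual localization applies. In the second case we use only the inequality "$\geq$".

### 2.3. Renormalization

Write $U=e^{-W/2g}$ and $\Gamma_x=(\lambda/\mu)[(\partial_xW)^2-2g\,\partial_x^2W]$. By (2),
$$\frac\mu\lambda=1-gB,\qquad B=\int\frac{d\nu}{1+E},\qquad\text{so that}\quad 0<gB<1. \tag{5}$$
The equation $\mathcal HU=0$ becomes
$$(\partial_\tau+\mathcal E)W=\tfrac12M-\tfrac12\int X\Gamma+\tfrac12\int X^2\Gamma, \tag{6}$$
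$$\Gamma_x=(\partial_xW)^2-g\,[\,2\partial_x^2W-B\Gamma_x\,]. \tag{7}$$
The bare rate has disappeared, and $B\Gamma$ acts as a counterterm.

We solve (6) and (7) by formal series $W=\sum g^lW_{l,n}$ and $\Gamma=\sum g^l\Gamma_{l,n}$, where $n$ is the degree in $X$. A field $F_x$ of degree $n$ is identified with its symmetric kernel:
$$F_x=\frac1{n!}\int F(q_1,\dots,q_n)\prod_je^{iq_jx}\hat X(q_j)\,d\nu(q_j),\qquad \hat X(q)=\int e^{-iqx}X_x .$$
The functional $W_{l,n}$ has a symmetric kernel $w_{l,n}(p_1,\dots,p_n)$ on $\sum p_i=0$. As a function of any $n-1$ momenta, this is the kernel of $\partial_xW_{l,n}$. The operator $\mathcal E$ multiplies it by $\omega=\sum_iE(p_i)$.

We write $W_{l,1}=f_lM$. The lowest order is the mean-field equation $f_0'=(1-f_0^2)/2$, so
$$f_0=\tanh(\tau/2),\qquad\Gamma_{0,0}=f_0^2 . \tag{8}$$
All other terms follow from
$$\begin{aligned}
(\partial_\tau+\omega+nf_0)\,w_{l,n}&=\sum_{i<j}\Gamma_{l,n-2}(p^{ij})-\tfrac12\sum_i\tilde\Gamma_{l,n-1}(p^i),\qquad w_{l,n}|_{\tau=0}=0,\\
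\Gamma_{l,n}&=2f_0\,w_{l,n+1}+\tilde\Gamma_{l,n},\\
\tilde\Gamma_{l,n}&={\sum}'\,\partial_xW_{l_1,n_1}\,\partial_xW_{l_2,n_2}-T_{l-1,n},\\
T_{l,n}(q)&=2\int d\nu(k)\,w_{l,n+2}(k,Q-k,q)-B\,\Gamma_{l,n}(q),\qquad Q=-\textstyle\sum_jq_j .
\end{aligned} \tag{9}$$
Here $p^i$ and $p^{ij}$ are the lists of momenta with $p_i$, or with $p_i$ and $p_j$, removed. The primed sum runs over $l_1+l_2=l$ and $n_1+n_2=n+2$, and excludes the factor $W_{0,1}$. Terms with a negative index vanish.

Give the *weight* $2l+n$ to $g^l$ times a field of degree $n$, and give each term of $W$ the weight of its derivative. A superscript $(k)$ denotes the sum of the terms of weight $k$. The recursion (9) determines each weight from the lower ones. As $\tau\to\infty$, the kernels tend by dominated convergence to the stationary solution of (9).

Let $\theta=\min(|\tau|,1)$ and
$$\|F\|_\eta=\Big\|\big(1+\textstyle\sum_jE(q_j)\big)^\eta F\Big\|_{L^2(\nu^n)} .$$
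Call a field of degree $n$ *regular* if its kernel is holomorphic for $\operatorname{Re}\tau>0$ and, for some $\eta>0$ and $a>1$,
$$\|F(\tau)\|_\eta\le C\theta^{a+n/2}$$
in every sector $|\arg\tau|\le\vartheta<\pi/2$.

**Lemma 1.** *The fields $\Gamma_{l,n}$, $\tilde\Gamma_{l,n}$, $T_{l,n}$, and all $\partial_xW_{l,n}$ except $f_0$, are regular. The constants depend only on $l,n,A,\vartheta$.*

The proof is in Appendix A.

### 2.4. Control of the density

We show that the truncated series, with a cutoff, almost solves $\mathcal HU=0$. This is a form of the perturbed test function method [18]. From now on $W$ and $\Gamma$ denote the sums of the terms of weight at most $L=4N+12$, and $g$ is small.

*Size of the terms.* Consider the region $f_0M\le2\sqrt g$. Since $0\le X\le1$, we have $\int X^2\le M$. By the Cauchy–Schwarz inequality, a regular field of degree $n$ therefore satisfies
$$|F_x|\le\|F\|_0\,M^{n/2}\le Cf_0\,g^{n/4}.$$
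Consequently, uniformly in $x$,
$$|\partial_xW^{(k)}|+|\Gamma^{(k)}|+|T^{(k)}|\le Cf_0\,g^{k/4}. \tag{10}$$
Since $nW_{l,n}=\int X\partial_xW_{l,n}$, it also follows that $\frac12f_0M\le W\le2f_0M$.

*The residual.* The truncated sums satisfy (6), except that the last $\Gamma$ is replaced by $\Gamma-\Gamma^{(L)}$. Summing (7) over the weights up to $L$ and using (5), we get
$$(\partial_xW)^2-2g\,\partial_x^2W=\frac\mu\lambda\Gamma_x+\mathcal R_x,$$
$$\mathcal R=\sum_{\substack{k_1,k_2\le L\\k_1+k_2>L}}\partial W^{(k_1)}\partial W^{(k_2)}-gT^{(L-1)}+gB\,\Gamma^{(L)} .$$
Hence
$$\mathcal He^{-W/2g}=\frac{e^{-W/2g}}{4g}\Big[\int X^2\Gamma^{(L)}-\frac\lambda\mu\int X(1-X)\mathcal R\Big]. \tag{11}$$
By (5) and (10), $|\mathcal R|\le Cf_0g^{L/4}$.

Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\tilde U=\zeta(f_0M/\sqrt g)\,e^{-W/2g}.$$
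Where $\zeta$ varies, $e^{-W/2g}\le e^{-1/(4\sqrt g)}$. The terms of $\mathcal H\tilde U$ containing derivatives of $\zeta$ are thus bounded by $Cg^{-1/2}e^{-1/(4\sqrt g)}(M+f_0\sigma)$. Together with (11), this gives for all $X$ and $\tau$
$$|\mathcal H\tilde U|\le\delta\,\big(M+f_0\,e^{-f_0M}\sigma\big),\qquad\delta=Cg^{N+2}. \tag{12}$$

*Stability.* The quantity $\sigma$ contains the unbounded factor $\lambda/\mu$, but its time integral can be controlled. Let $\chi=\int_0^Me^{-f_0y}dy$. Then $\partial_\tau\chi\ge-M\chi/2$ and $\partial_x^2\chi=-f_0e^{-f_0M}$. For $g\le1/2$ it follows that $\mathcal H\chi\ge gf_0e^{-f_0M}\sigma$.

Applying (4) to $\chi$ and to the constant $1$ gives
$$\int_0^\tau P_s\big[(f_0e^{-f_0M}\sigma)(\tau-s)\big]ds\le\frac Mg,\qquad\int_0^\tau P_sM\,ds=4g(1-U).$$
Now apply (4) to $\tilde U$, which equals $1$ at $\tau=0$. By (12),
$$|U-\tilde U|\le4g\delta\,(1-U)+\delta M/g . \tag{13}$$
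Multiplying by $2g/M$ and letting $\xi\downarrow0$, we obtain
$$\Big|f-\sum_{2l\le L}g^lf_l\Big|\le4g\delta f+2\delta .$$
The $f_l$ are bounded by Lemma 1. Hence $f\le2$, and Theorem 1 follows. ∎

### 2.5. Control of the relaxation rate

An error which is uniform in time says nothing about the exponential tail. For this we construct an approximate eigenfunction $\phi\,e^{-W/2g}$, where $W$ is now stationary and $f_0=1$.

Linearizing (6) and (7) in the direction $e^{-r\tau}\phi$ gives
$$(\mathcal E-r)\phi=-\tfrac12\int X\Gamma'+\tfrac12\int X^2\Gamma',\qquad
\Gamma'=2\,\partial W\,\partial\phi-g\,[\,2\partial^2\phi-B\Gamma'\,]. \tag{14}$$
We normalize the linear part of $\phi$ to be $M$, and write $r=\sum g^lr_l$. Let $v_{l,n}$ be the kernels of $\phi$, and set $\tilde\Gamma'_{l,n}=\Gamma'_{l,n}-2v_{l,n+1}$. Then $r_0=1$ and, for $n\ge2$,
$$r_l=\tfrac12\Gamma'_{l,0},\qquad
(\omega+n-1)\,v_{l,n}=\sum_{j=1}^lr_jv_{l-j,n}+\sum_{i<j}\Gamma'_{l,n-2}(p^{ij})-\tfrac12\sum_i\tilde\Gamma'_{l,n-1}(p^i). \tag{15}$$
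Let $T'=2\partial^2\phi-B\Gamma'$. The proof of Lemma 1 also bounds the $r_l$ and the kernels of $\partial\phi$, $\Gamma'$ and $T'$, as explained at the end of Appendix A. So (10) holds for these fields too.

Truncate at weight $L$, giving $g^lr_l$ the weight $2l$. We have
$$(\mathcal H-r)(\phi e^{-W/2g})=\phi\,\mathcal He^{-W/2g}+e^{-W/2g}\Big[(\mathcal E-r)\phi+\frac\lambda\mu\int X(1-X)(\partial W\partial\phi-g\,\partial^2\phi)\Big].$$
As in (11), the bracket equals
$$-\tfrac12\int X^2\Gamma'^{(L)}-\sum_{2j+k>L}g^jr_j\phi^{(k)}+\frac\lambda{2\mu}\int X(1-X)\mathcal R',$$
where
$$\mathcal R'=2\sum_{k_1+k_2>L}\partial W^{(k_1)}\partial\phi^{(k_2)}-gT'^{(L-1)}+gB\,\Gamma'^{(L)},$$
and the sums involve only retained terms.

Put $\Psi=\zeta(M/\sqrt g)\,\phi\,e^{-W/2g}$ and $\chi=1-e^{-M}$. The cutoff is handled as before. Enlarging the constant in $\delta$ if necessary, we get
$$|(\mathcal H-r)\Psi|\le\delta\,(\chi+e^{-M}\sigma),\qquad(\mathcal H-r)\chi=\Big(\frac M{4g}-r\Big)\chi+ge^{-M}\sigma .$$
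Moreover $0\le\Psi\le2M$ everywhere, and $\Psi\ge\chi/C$ for $M\le8g$.

Define $\Psi_\pm=\Psi\pm(\delta/g)\chi$ and $\delta'=2C\delta/g$. The terms in $\sigma$ cancel. Since $r+g+\delta'\le2$,
$$\pm(\mathcal H-r\pm\delta')\Psi_\pm\ge\frac\delta g\Big(\frac M{4g}-2\Big)\chi+\delta'\Psi\ge0 .$$
By (4),
$$P_\tau\Psi_+\le e^{-(r-\delta')\tau}\Psi_+,\qquad P_\tau\Psi_-\ge e^{-(r+\delta')\tau}\Psi_- . \tag{16}$$

Let $U_\infty$ be the limit of $U$. The Markov property gives $U-U_\infty=P_\tau(1-U_\infty)$. We claim that
$$\Psi_-\le1-U_\infty\le2\Psi_+/\delta . \tag{17}$$
The upper bound follows from $1-U_\infty\le\min(1,M/g)\le2\chi/g$. For $M\ge2\sqrt g$ the lower bound is trivial, since $\Psi_-\le0$. For $M\le2\sqrt g$, equation (13) gives
$$1-U_\infty\ge1-e^{-M/4g}-2\delta M/g\ge2M\ge\Psi_- .$$

Apply $P_\tau$ to (17), use (16), multiply by $2g/M$ and let $\xi\downarrow0$. The result is
$$g\,e^{-(r+\delta')\tau}\le f(\infty)-f(\tau)\le(8g/\delta)\,e^{-(r-\delta')\tau}.$$
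We may assume $\delta\ge8g^{N+2}$. Since $\delta'=O(g^{N+1})$, this proves Theorem 2. ∎

### 2.6. Calculation of the coefficients

The coefficients depend on the walk, but they have universal limits.

**Lemma 2.** *Consider the nearest-neighbour walk on $\mathbb Z^2$, for which $\alpha=2$, or the walk on $\mathbb Z$ with $\psi=D|2\sin(p/2)|^\alpha$ and $1<\alpha\le2$. Let $\bar f_l$ and $\bar r_l$ be given by (9) and (15) with $E=|p|^\alpha$ on $\mathbb R^d$, and with $\nu$ the multiple of Lebesgue measure for which $\int(1+E)^{-2}d\nu=1$. Then, as $m/D\to0$, both $\sup_\tau|f_l-\bar f_l|$ and $|r_l-\bar r_l|$ are bounded by a constant times a positive power of $m/D$.*

The proof is in Appendix B.

#### 2.6.1. One-loop corrections

Let $b(u)=\int e^{-uE}d\nu$. Solving (9) for $w_{0,2}$ gives
$$T_{0,0}(\tau)=\frac{2\int_0^\tau b(2u)\sinh^2(\tau-u)\,du-B\sinh^2\tau}{4\cosh^4(\tau/2)},\qquad
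f_1(\tau)=\int_0^\tau\frac{\cosh^2(s/2)}{2\cosh^2(\tau/2)}\,T_{0,0}(s)\,ds .$$
Since $B=2\int_0^\infty e^{-2u}b(2u)\,du$, we have $T_{0,0}(\infty)=0$ and $f_1(\infty)=0$.

At the critical dimension $b(u)=1/u$, and the $u$ integral can be done:
$$\bar f_1(\tau)=\frac1{32\cosh^2(\tau/2)}\int_0^\tau\frac{h(2s)\,ds}{\cosh^2(s/2)},\qquad
h(x)=e^{-x}\mathrm{Ei}(x)-e^xE_1(x)-2\ln x-2\gamma_{\rm E}. \tag{18}$$
Here $\mathrm{Ei}$ and $E_1$ are the exponential integrals, and $\gamma_{\rm E}$ is Euler's constant.

In the steady state, put $G=1/(1+E)$. Then $w_{0,2}=G/2$, and (15) gives $(1+2E)v_{0,2}=2-G$, that is $v_{0,2}=G$. Hence $r_1=f_1(\infty)-\int v_{0,2}\,d\nu+B=0$.

#### 2.6.2. Two-loop corrections

For three momenta with zero sum, write
$$G_i=G(p_i),\qquad\Sigma=\sum_iG_i^{-1},\qquad\Pi=G_1G_2G_3 ,$$
so that $\sum_{i<j}G_iG_j=\Sigma\Pi$. The stationary recursion gives $\Gamma_{0,1}=G$ and $\tilde\Gamma_{0,2}=G_1G_2/2$, and then
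$$w_{0,3}=\frac{G_1+G_2+G_3}\Sigma-\frac\Pi4,\qquad T(p_3)\equiv T_{0,1}=2\int w_{0,3}\,d\nu(p_1)-BG_3,\qquad w_{1,2}=\frac{GT}2 .$$
Therefore $f_2(\infty)=\frac12\int GT\,d\nu$. Using the permutation symmetry,
$$f_2(\infty)=\frac23S-\frac14\iint G_3\Pi+I,\qquad S=\iint\Pi,\qquad I=\iint G_3^2\Big(\frac1\Sigma-\frac{G_1}2\Big), \tag{19}$$
where the double integrals are over $d\nu(p_1)\,d\nu(p_3)$.

In the continuum, differentiating $S$ with respect to the mass gives $\iint G_3\Pi=(1-2d/3\alpha)S$. The table lists the remaining integrals, with $p=|p_3|$ and $\mathcal L=1-2^{-2}+4^{-2}-5^{-2}+\dots=0.78130\ldots$

| $d,\alpha$ | $d\nu$ | inner integral of $I$ | $S$ | $I$ |
|---|---|---|---|---|
| $2,2$ | $d^2p/\pi$ | $-\frac12\ln(\frac32+\frac34p^2)$ | $3\mathcal L$ | $-\frac12\ln3$ |
| $1,1$ | $dp/2$ | $\frac p{2(3+2p)}-\frac12\ln(\frac32+p)$ | $\pi^2/4$ | $-\frac12$ |
| $1,2$ | $2\,dp/\pi$ | $(\frac32+\frac34p^2)^{-1/2}-1$ | $4/3$ | $\frac4{\sqrt3\pi}-1$ |

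In the three cases, respectively,
$$\bar f_2(\infty)=\tfrac74\mathcal L-\tfrac12\ln3\simeq0.818,\qquad\frac{7\pi^2}{48}-\frac12\simeq0.939,\qquad\frac4{\sqrt3\,\pi}-\frac13\simeq0.402 . \tag{20}$$

For the rate, (14) and (15) give $\Gamma'_{0,1}=3G$ and $\tilde\Gamma'_{0,2}=2w_{0,3}+2G_1G_2$. It follows that
$$v_{0,3}=3w_{0,3}-\frac{\Sigma\Pi}{4(\Sigma-1)},\qquad T'_{0,1}=3T-Y,\qquad Y(p_3)=\frac12\int\frac{\Sigma\Pi}{\Sigma-1}\,d\nu(p_1).$$
Next $(1+2E)v_{1,2}=T'_{0,1}-GT$, and $r_2=f_2(\infty)-\int v_{1,2}\,d\nu$. Thus
$$r_2=-f_2(\infty)-\int\frac{T-Y}{1+2E}\,d\nu . \tag{21}$$

In $d=2$, with $x=p^2$ and $d\nu=dx$, Feynman parameters give
$$T-Y=2\Lambda_0-\frac{\ln(\frac32+\frac34x)}{1+x}-\frac{\Lambda_1}{1+x}-\frac{\Lambda_1-\Lambda_2}{2x(1+x)},$$
where
$$\Lambda_0=\int_0^1\!\frac{dy}{1+\frac y2+y(1-\frac y4)x},\quad\Lambda_1=\int_0^1\!\frac{dy}{1+y(1-y)x},\quad\Lambda_2=\int_0^1\!\frac{dy}{1+y(1-\frac y4)x}.$$
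The $x$ integrals in (21) reduce to logarithms and dilogarithms, and the $y$ integrals can be expanded in rapidly convergent series. The four terms contribute $1.986-0.677-0.567-0.050$, so $\bar r_2\simeq-1.51$.

### 2.7. The square lattice and Lévy flights

Take first the walk on $\mathbb Z^2$ with rate $D$ to each neighbour. Then $K(t)$ is comparable to $\min(1,1/Dt)$, so (H) holds. We use the classical expansion
$$\int_p\frac1{m+\psi}=\frac{\ln(32D/m)}{4\pi D}+O(m\ln m).$$
Up to relative errors which are powers of $J$, equations (2) and (3) become
$$\frac1g=\frac{4\pi D}\lambda+\frac12\ln\frac{64D}{\pi Jg},\qquad c_*=\sqrt{\frac J{4\pi Dg}},\qquad m=\sqrt{16\pi DJg}. \tag{22}$$
Powers of $m$ are smaller than any power of $g$, so Lemma 2 gives the following.

**Corollary 1.** *On the square lattice, as $J\to0$ at fixed $\lambda$ and $D$, Theorems 1 and 2 hold to every order with the universal coefficients $\bar f_l$ and $\bar r_l$. In particular,*
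$$c(\infty)=c_*\Big[1+\big(\tfrac74\mathcal L-\tfrac12\ln3\big)g^2+O(g^3)\Big],$$
*and the relaxation rate is $m[1+\bar r_2g^2+O(g^3)]$.*

To leading order,
$$c(\infty)\sim\Big(\frac{J\ln(D/J)}{8\pi D}\Big)^{1/2},\qquad m\sim\Big(\frac{32\pi DJ}{\ln(D/J)}\Big)^{1/2}.$$
The two-dimensional formulas printed in [7] carry the logarithm to the powers $-1/2$ and $1$. The correct powers are $1/2$ and $-1/2$, the first in agreement with [8].

Take next the Lévy flights $\psi=D|2\sin(p/2)|^\alpha$ on $\mathbb Z$, with $\alpha>1$. Here $K(t)$ is comparable to $\min(1,(Dt)^{-1/\alpha})$, so (H) holds with $A$ independent of $\alpha$. The spectral dimension is $2/\alpha\equiv2-\epsilon$. As $J\to0$,
$$g\to\frac\epsilon2,\qquad m\sim D\Big(4\alpha\sin\frac\pi\alpha\;\frac JD\Big)^{\alpha/(1+\alpha)},\qquad c_*=\frac{2J}m .$$

**Corollary 2.** *For every $N$, all sufficiently small $\epsilon>0$ and all $\lambda$,*
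$$\limsup_{J\to0}\ \sup_{t}\Big|\frac{c(t)}{c_*}-\sum_{l=0}^N\Big(\frac\epsilon2\Big)^l\bar f_l(mt)\Big|\le C_N\,\epsilon^{N+1}.$$
*In the same sense, the relaxation rate divided by $m$ is $\sum_{l\le N}(\epsilon/2)^l\bar r_l+O(\epsilon^{N+1})$. The coefficients depend on $\alpha$ and are bounded uniformly in it.*

The integrals (19) converge for $\alpha$ near $1$ and depend smoothly on it. Hence, as $J\to0$,
$$\frac{c(\infty)}{c_*}=1+\Big(\frac{7\pi^2}{192}-\frac18\Big)\epsilon^2+O(\epsilon^3).$$

## 3. Comparison with exact results

A single site ($\psi=0$) satisfies (H) and provides an independent test of (19) and (21). There $G=B=\Pi=1$ and $\Sigma=3$, so $T=1/2$ and $Y=3/4$. This gives $f_2(\infty)=1/4$ and $r_2=0$. With $y=J/\lambda$, equations (2) and (3) give
$$c_*=\sqrt{y+\tfrac1{16}}+\tfrac14,\qquad \frac m\lambda=2\sqrt{y+\tfrac1{16}}-\tfrac12,\qquad g=\frac1{2c_*}.$$
Theorem 1 therefore predicts
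$$c(\infty)=\sqrt y+\frac14+\frac3{32\sqrt y}+O(1/y).$$

On the other hand, the stationary equation $(1-X)U''=yU$ is solved by Bessel functions. It gives $c(\infty)=\sqrt y\,I_0(2\sqrt y)/I_1(2\sqrt y)$, which has the same expansion.

The relaxation rate is $\lambda$ times the lowest eigenvalue of $-X(1-X)\partial_X^2+yX$, with eigenfunction vanishing at $X=0$. Perturbation theory around $Xe^{-\sqrt yX}$ gives $2\sqrt y-\frac12+1/(16\sqrt y)+\cdots$. This agrees with $m/\lambda$, as $r_1=r_2=0$ requires.

For ordinary diffusion on the line, the limit $J\to0$ has $g=1/2$. The theorems give no guarantee at this value, but the comparison is instructive. We find $c_*=\frac12(J/D)^{1/3}$ and $m=4D(J/D)^{2/3}$.

By (20), the two-loop amplitude of $c(\infty)$ is $0.550$. The exact value [6, 7] is $0.579$, and the one-loop estimate of [7] is $0.53$. The steady-state formula behind that estimate contains $\ln(2\pi/\epsilon)$, where expanding $c_*$ in $d=2-\epsilon$ gives half this logarithm. For the rate, our one-loop amplitude is $4$, against $5.01$ at tree level in [7] and the exact value $2.95$.

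## 4. Discussion and concluding remarks

The renormalized expansion of the driven system is a true asymptotic expansion, both for the density at all times and for its exponential tail. Through (1), the results hold for every mixture of coagulation and annihilation. Since the constants do not depend on $\lambda$, they also cover arbitrarily fast reactions.

Two features of the dual process make the proof short. The bound $X\le1$ turns $L^2$ estimates on diagrams into pointwise estimates. A concave function of the total mass then absorbs the only error which contains the bare rate.

Several questions remain. We have not estimated the growth of the constants with $N$, so we make no claim about convergence or Borel summability. At fixed $\epsilon>0$, Corollary 2 locates all limit points as $J\to0$, but does not prove that there is only one. The function $\bar f_2(\tau)$ is fixed by (9), but we have evaluated it only at $\tau=\infty$. Finally, (H) excludes $d\ge3$, where the lattice should enter again at higher orders.

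## Appendix A. Proof of Lemma 1

We split the contact terms into diagonal and off-diagonal parts, as is done for planar point interactions [19].

*Preliminaries.* We have $V^{-1}=\int_0^\infty ue^{-u}K(u/m)\,du\ge K(1/m)/4$. Since $b(u)=VK(u/m)$ is decreasing, (H) gives
$$b(u)\le4A/\min(u,1). \tag{A1}$$
Because $\psi(p)=\frac12\sum_z\rho(z)|1-e^{ip\cdot z}|^2$, the function $\sqrt E$ is subadditive. The norm of a symmetric kernel on $\sum p_i=0$ may therefore be computed with any $n-1$ of the momenta as variables and with the weight $(1+\omega)^\eta$, up to constant factors.

Fix a sector. The first equation of (9) is solved by
$$w_{l,n}(\tau)=\int_0^\tau du\,\kappa^ne^{-u\omega}\Big[\sum_{i<j}\Gamma_{l,n-2}(p^{ij})-\tfrac12\sum_i\tilde\Gamma_{l,n-1}(p^i)\Big](\tau-u), \tag{A2}$$
where $\kappa=\cosh^2\frac{\tau-u}2\big/\cosh^2\frac\tau2$ and the integral is along the ray through $\tau$. This preserves holomorphy.

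Put $s=|u|$ and $\hat s=\min(s,1)$. In the sector, for some $\upsilon>0$,
$$\operatorname{Re}u\ge\upsilon s,\qquad|\kappa|\le Ce^{-\upsilon s},\qquad|\kappa-1|\le Cs,\qquad|f_0|\le C\theta .$$
Also $(1+\omega)^{\eta'}|e^{-u\omega/3}|\le C\hat s^{-\eta'}$, and
$$\int_0^{|\tau|}e^{-\upsilon s}\,\hat s^{-\beta}ds\le C\theta^{1-\beta}\qquad(0\le\beta<1). \tag{A3}$$

We argue by induction on the weight, starting from $\Gamma_{0,0}=f_0^2$. Products of regular fields with each other, or with $f_0$, are regular. It remains to show that regular sources in (A2) produce a regular $w$ and a regular $T$. Let the sources have exponents $\eta<1/2$ and $a>1$, and choose $0<\eta'<\min(\eta/2,a-1)$.

*The kernel $w$.* For the two kinds of source,
$$\|e^{-u\omega}F(p^i)\|_{\eta'}\le C\|F\|_{\eta'},\qquad\|e^{-u\omega}F(p^{ij})\|_{\eta'}\le C\hat s^{-1/2-\eta'}\|F\|_0 . \tag{A4}$$
The second bound follows by integrating over $p_i$ with (A1). By (A3), $\|w_{l,n}\|_{\eta'}\le C\theta^{a-\eta'+(n-1)/2}$. So $\partial_xW_{l,n}$ is regular.

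*The field $T_{l,n}$.* Insert (A2) for $w_{l,n+2}$, with $p_1=k$ and $p_2=Q-k$. There are three types of term.

(i) *Sources $\tilde\Gamma(p^i)$.* By the Cauchy–Schwarz inequality in $k$ and (A1), the norm of the $k$ integral is at most $C\hat s^{-1/2-\eta'}\|\tilde\Gamma\|_0$. By (A3), the contribution is regular.

(ii) *Sources $\Gamma(p^{ij})$ with $\{i,j\}\ne\{1,2\}$.* One of $p_1,p_2$, say $p_1=k$, is an argument of $\Gamma$. Write $(1+E)^{-2\eta}$ as a constant times $\int_0^\infty z^{2\eta-1}e^{-z(1+E)}dz$. Then (A1) gives
$$\int(1+E(k))^{-2\eta}\,|e^{-2uE(k)/3}|\,d\nu(k)\le C\hat s^{-1+2\eta}.$$
Split $e^{-u\omega}$ into three equal factors. Use the first for the weight $(1+\omega)^{\eta'}$, the second for Cauchy–Schwarz with the last display, and the third as in (A4). The norm of the $k$ integral is then at most $C\hat s^{-1+\eta-\eta'}\|\Gamma\|_\eta$. This is integrable in $s$, and the contribution is regular.

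(iii) *The source with $\{i,j\}=\{1,2\}$, together with the counterterm.* Let $\omega_q=\sum_jE(q_j)$ and $b_Q(u)=\int e^{-u[E(k)+E(Q-k)]}d\nu(k)$. The contribution is
$$2\int_0^\tau\kappa^{n+2}e^{-u\omega_q}b_Q(u)\,\Gamma(\tau-u)\,du-2\,\Gamma(\tau)\int_0^\infty e^{-2u}b_0(u)\,du, \tag{A5}$$
where the second integral is taken along the same ray.

We have $|b_Q|\le C/\hat s$ and
$$b_0-b_Q=\tfrac12\int\big(e^{-uE(k)}-e^{-uE(Q-k)}\big)^2d\nu(k).$$
Since $|\sqrt{E(k)}-\sqrt{E(Q-k)}|\le\sqrt{E(Q)}$, the mean value theorem and (A1) give $|b_0-b_Q|\le CE(Q)\le C\omega_q$ for $s\le1$. Hence, for $s\le\theta$,
$$|\kappa^{n+2}e^{-u\omega_q}b_Q-e^{-2u}b_0|\le\frac Cs\min\big(1,s(1+\omega_q)\big)\le Cs^{-1+\eta/2}(1+\omega_q)^{\eta/2}.$$
Cauchy's estimate in a slightly larger sector gives
$$\|\Gamma(\tau-u)-\Gamma(\tau)\|_\eta\le Cs\,\theta^{a+n/2-1}.$$
So the range $s\le\theta$ contributes at most $C\theta^{a+n/2}$ to the norm $\|\cdot\|_{\eta/2}$ of (A5).

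For $s>\theta$ we bound the two integrals separately, which gives $C(1+|\ln\theta|)\,\theta^{a+n/2}$. Thus (A5) is regular, and the induction is complete. ∎

For the system (15), the kernels are independent of time. In (A2) one replaces $\kappa^n$ by $e^{-(n-1)u}$, with $n\ge2$, and integrates over $u>0$. The extra sources $r_jv_{l-j,n}$ have lower weight and behave as $F(p^i)$ does in (A4) and in (i). All estimates then hold with $\theta=1$.

## Appendix B. Proof of Lemma 2

Measure momenta in units of $1/\ell$, where $\ell=(D/m)^{1/\alpha}$. In the rescaled zone, $E$ is comparable to $|p|^\alpha$, and $\big|E-|p|^\alpha\big|\le C\ell^{-2}|p|^{\alpha+2}$. The constant density of $\nu$ converges to its continuum value, with an error which is a power of $1/\ell$.

In the continuum $B$ may diverge. We define $T$ by combining the two terms of (A5) under the integral sign. Appendix A then applies unchanged, since it uses only (A1), translation invariance and the subadditivity of $\sqrt E$.

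Extend the lattice kernels by zero outside the zone. We show by induction that each differs from its continuum counterpart by $O(\ell^{-\varsigma})$ in the norm $\|\cdot\|_0$, for some $\varsigma>0$, uniformly in real $\tau$. Products preserve this property.

For the integrals over $u$, assume that the property holds for the sources with an exponent $\varsigma\le1$. Set $u_0=\ell^{-\varsigma/10}$.

- If $\tau\le u_0$, both kernels are $O(u_0)$, by regularity.
- If $\tau>u_0$, the range $u<u_0$ contributes a positive power of $u_0$ to each kernel. Indeed, Appendix A bounds every integrand, including the combined one in (A5), by an integrable power of $u$.
- For $u\ge u_0$, the exponential factors confine all momenta to $|p|\le u_0^{-2}$, up to errors smaller than any power of $1/\ell$. In this region no momentum wraps around the zone, and $\big|E-|p|^\alpha\big|\le C/\ell$. The operators acting on the sources have $L^2$ norms at most $Ce^{-u}/u_0$. The lattice and continuum contributions therefore differ by $O(\ell^{-\varsigma}/u_0)$, after decreasing $\varsigma$ at the outset so that it also covers the error in $\nu$.

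All three errors are positive powers of $1/\ell$, which completes the induction. The same argument applies to (15). ∎
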